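\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath,amstext}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\S{\mathcal{S}}

\begin{document}

\title{Rigid topological pumping of all the distances between $N$ atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonant modulation of the s-wave scattering length can pump the average distance between two atoms on a ring by a quantized amount. Here, we show that a single modulation can change all $N-1$ independent distances between $N$ atoms at once, each by a freely chosen integer number of steps. If the modulation frequencies are chirped, the entire $N$-body wavefunction is translated without spreading. We prove this for the exact dynamics with contact interactions and bound the error in norm. The steps are Chern numbers. They are insensitive to small deformations of the waveform, to smooth static corrugations of the ring, and to smooth long-range forces between the atoms.
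\end{abstract}

\maketitle

\section{Introduction}

Slow cyclic driving can turn a topological invariant into a measurable displacement. In the Thouless pump \cite{Thouless1983}, which has been realized with ultra-cold atoms \cite{Lohse2016,Nakajima2016}, a Wannier state advances by a Chern number of lattice sites per cycle. Interacting versions transport the center of mass of several particles \cite{Ke2017,Huang2024}. The quantized object is the average position, while the wavepacket itself spreads. Ke \textit{et al.} showed that a tilt of the lattice, which sweeps the quasi-momentum across the Brillouin zone, produces a quantized drift with little dispersion \cite{Ke2020}. Related schemes exist for interacting bosons \cite{Liu2022}, two-dimensional lattices \cite{Zhu2021}, Wannier-Stark ladders \cite{Unanyan2022} and states of a cavity \cite{Long2022}.

Crystalline structures can also be created by driving that is resonant with a periodic motion of particles \cite{Guo2013,Sacha2015}, and they support Thouless pumping \cite{Braver2022}. When the driven quantity is the scattering length of atoms on a ring, the waveform of the drive becomes an effective interaction potential \cite{Giergiel2018}. Different harmonics can address different pairs among atoms with different velocities \cite{Matus2021}, and the method extends to two counter-propagating groups of identical bosons \cite{Wlodzynski2026}. Kopaei, Giergiel and Sacha used such a potential to pump the distance between two atoms \cite{Kopaei2024}. Their pump shifts the average of a single distance by one step per cycle. It starts from Wannier states or their Gaussian superpositions, the wavepacket spreads, and only one of two resonant subspaces takes part in the transport. The pumping and the underlying secular approximation were verified numerically.

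In the present work we pump all the distances between any number of atoms, by any integer numbers of steps, using one global scattering length. The pump acts on states of an isolated band as a translation operator, so it preserves the shape of the wavefunction and the correlations between the atoms. Two ideas are borrowed: the addressing of pairs by their relative velocities \cite{Matus2021} and the sampling of the Brillouin zone \cite{Ke2020}. Here the sampling comes from a chirp of the drive and needs no external force. Our main result, Eq.~(\ref{main}), is a norm estimate for the exact $N$-body evolution. It controls the spreading, the non-adiabatic transitions and the corrections to the secular approximation together.

The material is arranged in the following way. Section~\ref{sec1} defines the drive and the effective Hamiltonian. In Sec.~\ref{sec2} we assign a vector of Chern numbers to a pump cycle and show that every integer vector occurs. In Sec.~\ref{sec3} we state and derive the main result, and Sec.~\ref{conclusions} summarizes it. The appendixes contain the proof of the error bound for the secular approximation.

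\section{Model\label{sec1}}

Let us consider $N\ge2$ atoms on a ring, labeled by $j=0,\dots,d$ where $d=N-1$. We set $\hbar$, the atomic mass and the radius of the ring to one. The Hamiltonian reads
\be
\begin{aligned}
H(t)&=H_0+2\pi g(t)\sum_{i<j}\delta(x_i-x_j)+Y,\\
H_0&=\frac12\sum_j(p_j+\alpha_j)^2 .
\end{aligned}
\label{H}
\ee
The coupling $g(t)$ is common to all pairs and is controlled by a Feshbach or a confinement-induced resonance \cite{Chin2010,Olshanii1998}. The static potential
\be
Y=\sum_jY_j(x_j)+\sum_{i<j}Y_{ij}(x_i-x_j)
\ee
describes corrugations of the trap and long-range forces. Its terms are arbitrary smooth real functions, which need not be weak. We drop their mean values. Two cases will be treated in parallel.

(B) The atoms are identical bosons. Then $\alpha=0$ and $Y$ is symmetric. We put $\nu=2$ and define $\S$ as the sum of all permutations of the atoms divided by $\sqrt{N!}$.

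(D) The atoms are in different hyperfine states and feel constant synthetic vector potentials $\alpha_j$, with $\sum_j\alpha_j=0$. We put $\nu=1$ and $\S=1$.

The atoms will follow the reference trajectories
\be
X(t)=\lambda vt+\xi(t),\qquad \xi(t)=Ft^2/2 ,
\ee
where $X$, $v$ and $F$ have $N$ components. The integer $\lambda\ge2$ is large, the $v_j$ are distinct non-zero integers, and the accelerations $F_j$ sum to zero. We fix a positive integer $s$, which sets the elementary step $a=2\pi/s$, and modulate the coupling as
\be
g(t)=\sum_{m\in\Lambda}g_m\big(\phi(t)\big)\,e^{-im\cdot X(t)} .
\label{drive}
\ee
Here $\Lambda=-\Lambda$ is a finite set of vectors $m\in s\Z^N$ with $\sum_jm_j=0$. The amplitudes $g_m=g_{-m}^*$ are smooth $2\pi$-periodic functions of the pumping parameter $\phi(t)=2\pi t/\chi$, where $\chi\ge2\pi$. Each term is a tone with the linearly chirped frequency $m\cdot(\lambda v+Ft)$.

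Let $e_j$ be the unit vectors, $e_{ij}=e_i-e_j$ and $v_{ij}=v_i-v_j$. For every pair $i<j$ we require
\be
\frac{m\cdot v}{v_{ij}}\notin\Z\quad\text{for }m\in\Lambda,\ m\notin\Z e_{ij},
\label{nr1}
\ee
and, in case (D) only, also
\be
\frac{m\cdot v}{v_{ij}}+\alpha_i-\alpha_j\notin\Z\quad\text{for }m\in\Lambda .
\label{nr2}
\ee
These conditions can be met for any $\Lambda$. If $m$ is not parallel to $e_{ij}$, the ratio in (\ref{nr1}) is a non-constant rational function of $v$. The real solutions of (\ref{nr1}) thus form an open dense cone, and such a cone contains integer points. Once $v$ is chosen, almost every $\alpha$ satisfies (\ref{nr2}).

The plane waves $\ket{k}$, $k\in\Z^N$, of the moving frame are mapped to the laboratory frame by the unitary operator
\be
G(t)\ket{k}=e^{-i[\lambda^2|v|^2/2+\lambda v\cdot(k+\alpha)]t}\ket{\lambda v+k},
\label{G}
\ee
which commutes with $i\partial_t-H_0$. A collision that transfers a momentum $\ell$ within the pair $(i,j)$ costs an energy close to $\lambda\ell v_{ij}$. By (\ref{nr1}), only the tone $m=\ell e_{ij}$ can supply it. The contact potential also allows the two atoms to exchange their velocities. For bosons this process has the same final state and doubles the amplitude, as in Ref.~\cite{Wlodzynski2026}. In case (D) it is detuned by (\ref{nr2}). The resonant terms form the effective Hamiltonian
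\begin{align}
H_{\rm eff}(t)&=H_0+W\big(x-\xi(t),\phi(t)\big),\\
W(x,\phi)&=\nu\sum_{i<j}\ \sum_{m\in\Lambda\cap\Z e_{ij}}g_m(\phi)\,e^{im\cdot x}.
\label{W}
\end{align}
Each pair has its own potential of period $a$, and $Y$ has dropped out.

The accuracy of this description can be bounded. Let $\Phi_k$ denote the Fourier coefficients of a function $\Phi$, and let $\|\Phi\|^2=\sum_k|\Phi_k|^2$ and $\|\Phi\|_1=\sum_k|\Phi_k|$. Take a smooth $\Phi(x,t)$ and put $f=(i\partial_t-H_{\rm eff})\Phi$. Suppose that, up to a time $t$, we have
\be
\|\Phi\|_1+\|f\|_1\le c_0,\qquad \sum_k|k||\Phi_k|+|F|t\le c_0B,
\label{hyp}
\ee
with some $B\ge1$. Then the propagator $U(t)$ of (\ref{H}) satisfies
\begin{multline}
\big\|U(t)\S G(0)\Phi(0)-\S G(t)\Phi(t)\big\|\\
\le c\int_0^t\|f\|\,dt'+c\,(1+t)B\,\frac{\ln\lambda}{\lambda},
\label{secular}
\end{multline}
where $c$ does not depend on $\lambda$, $t$, $B$, $F$ or $\chi$. This is proved in Appendixes~\ref{appA} and \ref{appB}.

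\section{Thouless Pumping\label{sec2}}

The Hamiltonian $H_0+W(x,\phi)$ conserves the total momentum $K=\sum_jk_j$. It is also periodic, with period $a$, in each of the signed distances $r_j=x_j-x_0$, $j=1,\dots,d$. Its eigenstates therefore have the form $e^{iKx_0+iq\cdot r}u(r)$, where $q\in\Z^d$ and $u$ is $a$-periodic in every $r_j$. On such functions it acts as $K^2/2N+h(\kappa,\phi)$, with
\be
\begin{aligned}
h(\kappa,\phi)&=Q(\kappa-i\nabla_r)+W(r,\phi),\\
Q(p)&=\frac12\sum_{j=1}^dp_j^2+\frac12\Big(\sum_{j=1}^dp_j\Big)^2,
\end{aligned}
\label{h}
\ee
and $\kappa_j=q_j+\alpha_j-K/N$. The second term of $Q$ is the recoil of the atom $0$, and it couples all the distances.

We now regard $\kappa$ as a continuous variable and make one assumption: {\it a band $E(\kappa,\phi)$ of $h$ is non-degenerate for all $\kappa$ and $\phi$.} Its normalized eigenfunctions $u(\kappa,\phi)$ define a line bundle over a $(d+1)$-dimensional torus. With the Berry connection $A=i\braket{u|\partial u}$, the Chern numbers in the $(\kappa_j,\phi)$ planes are
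\be
C_j=\frac1{2\pi}\int_0^{2\pi}\!d\phi\int_0^s\!d\kappa_j\,\big(\partial_\phi A_{\kappa_j}-\partial_{\kappa_j}A_\phi\big).
\label{chern}
\ee
The Chern numbers in the $(\kappa_i,\kappa_j)$ planes vanish, because $W$ is real and the corresponding Berry curvature is odd in $\kappa$ (cf.~Ref.~\cite{Panati2007}). Line bundles over a torus are classified by their Chern numbers, so there is a smooth gauge in which
\be
\begin{aligned}
u(\kappa+b,\phi)&=e^{-ib\cdot r}u(\kappa,\phi),\quad b\in s\Z^d,\\
u(\kappa,\phi+2\pi)&=e^{-iaC\cdot\kappa}u(\kappa,\phi).
\end{aligned}
\label{gauge}
\ee
Indeed, these rules increase $A_{\kappa_j}$ by $aC_j$ per cycle and thus reproduce (\ref{chern}).

Every vector $C\in\Z^d$ can be obtained with $N-1$ tones. Let us choose
\be
g(t)=-\frac{V_0}{\nu}\sum_{j=1}^d\cos\big[s(X_j-X_0)+C_j\phi\big],
\label{star}
\ee
which gives $W=-V_0\sum_j\cos(sr_j-C_j\phi)$. The spectrum does not depend on $\phi$. We use the harmonic approximation theorem \cite{Simon}: for a smooth periodic potential of depth $V_0\to\infty$ with one non-degenerate minimum per cell, each Bloch eigenvalue equals the corresponding level of the harmonic oscillator at the minimum up to $o(\sqrt{V_0})$, uniformly in $\kappa$. It applies after a linear change of variables that makes $Q$ isotropic. The oscillator frequencies are $s\sqrt{NV_0}$ and, for $N>2$, also $s\sqrt{V_0}$. Hence the lowest band is isolated for all sufficiently large $V_0$. Its eigenfunctions can be chosen as
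\be
u(\kappa,\phi;r)=e^{-i\kappa\cdot C\phi/s}\,u(\kappa,0;r-C\phi/s).
\ee
They obey (\ref{gauge}), so the Chern vector is the prescribed $C$. The same vector belongs to every waveform whose $W$ differs from this one, pointwise, by less than half of the gap. The band then stays isolated along the linear interpolation, and the integers (\ref{chern}) cannot change.

A non-zero Chern number does not by itself produce a translation of the state. Take two bosons with $K=0$, $s\ge2$ and $F=0$, and consider the lowest band. By the adiabatic theorem, one cycle of $H_{\rm eff}$ gives the states $\kappa=0$ and $\kappa=1$ the relative phase
\be
\frac{\chi}{2\pi}\int_0^{2\pi}\big[E(1,\phi)-E(0,\phi)\big]d\phi+{\rm const}+O(1/\chi).
\ee
The integrand is positive, since the bottom of the band lies only at $\kappa=0$ modulo $s$. The relative phase grows without bound as the pump is slowed down, and the evolution approaches no fixed operator. The purpose of the chirp is to remove this dephasing.

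\section{Adiabatic evolution\label{sec3}}

We choose an integer $L\ge2$ and set
\be
\chi=4\pi NL^N,\qquad F_j=\frac{sL^j}{\chi}\quad(j=1,\dots,d),
\label{protocol}
\ee
with $F_0=-\sum_{j\ge1}F_j$. For an arbitrary fixed cutoff $K_0$, let $\mathcal B$ be the space spanned by the band states
\be
\Phi_{K,q}=e^{iKx_0+iq\cdot r}u(\kappa,0;r),\qquad|K|\le K_0 ,
\ee
where $q$ is taken modulo $s$. We also put $C_0=0$ and define the displacements
\be
\Delta x_j=a\Big(C_j-\frac1N\sum_iC_i\Big),\qquad j=0,\dots,d.
\ee

Our main result is the following. {\it Assume (\ref{nr1}), in case (D) also (\ref{nr2}), and let the band be non-degenerate. For every positive integer $J$ there is a constant $c$, independent of $L$, $\lambda$ and the number of cycles $M$, with this property. For any normalized $\Phi\in\mathcal B$, the exact evolution of $\psi(0)=\S e^{i\lambda v\cdot x}\Phi$ satisfies}
\begin{multline}
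\Big\|\psi(M\chi)-e^{i\theta}\,\S\,e^{i(\lambda v+M\chi F)\cdot x}\,\Phi(x-M\Delta x)\Big\|\\
\le c\left(\frac1L+\frac{M}{L^J}+M^2L^{2N-1}\frac{\ln\lambda}{\lambda}\right),
\label{main}
\end{multline}
{\it where the phase $\theta$ does not depend on $\Phi$.}

Thus, in each cycle the distance $x_i-x_j$ changes by $a(C_i-C_j)$, and the envelope $\Phi$ keeps its shape. For bosons, the atoms are identified by their velocities. The only other change is the known velocity gain $\chi F$. If $\lambda\ge L^{2J+2N}$, the total error stays of order $1/L$ for all $M\le L^{J-1}$.

Let us derive (\ref{main}). The space $\mathcal B$ has a finite dimension, so it suffices to treat $\Phi=\Phi_{K,q}$ and to check that $\theta$ is the same for all $K$ and $q$. We first switch to the accelerated frame, $\Phi(x,t)=\Phi'(x-\xi(t),t)$. There, $H_{\rm eff}$ becomes
\be
\frac12\sum_j(p_j+\alpha_j-F_jt)^2+W(x,\phi)+\vartheta(t),
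\ee
with the number $\vartheta=tF\cdot\alpha-t^2|F|^2/2$. Both $K$ and $q$ are conserved. The $a$-periodic factor of $\Phi'$ evolves with $K^2/2N+\vartheta+h(y(t))$, where
\be
y(t)=(\kappa-F't,\ 2\pi t/\chi),\qquad F'=(F_1,\dots,F_d).
\ee
The point $y$ moves along a closed straight line on the torus, with a constant velocity $|\dot y|=O(1/L)$.

Next, we dress the band state by the standard superadiabatic expansion \cite{Garrido1964,Nenciu1993}. Let $D=i\dot y\cdot\partial_y$ and $R=(h-E)^{-1}(1-\ket u\!\bra u)$. Starting from $w_0=u$, $\varepsilon_1=-\braket{u|Du}$ and $\tilde D=D+\varepsilon_1$, we define
\be
\begin{aligned}
w_l&=R\Big(\tilde Dw_{l-1}+\sum_{l'=2}^{l-1}\varepsilon_{l'}w_{l-l'}\Big),&&l\ge1,\\
\varepsilon_l&=-\braket{u|\tilde Dw_{l-1}},&&l\ge2 .
\end{aligned}
\ee
These are homogeneous polynomials of degree $l$ in $\dot y$. Their coefficients are smooth in $y$ and $r$, by the gap condition and elliptic regularity. They solve the equation $(h-D-E-\sum_l\varepsilon_l)\sum_lw_l=0$ order by order. We truncate the sum $\sum_lw_l$ at $l=J+N$. Its norm is at least one, since $w_l\perp u$ for $l\ge1$, and we normalize it and call the result $w$. The number $\varepsilon=\braket{w|(h-D)w}$ is then real. The normalization adds only a multiple of $w$ to the remainder, and this choice of $\varepsilon$ removes the component along $w$. Therefore
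\be
(h-D-\varepsilon)w=O(L^{-J-N-1}),\quad w=u+O(1/L).
\label{rem}
\ee

Under the shift $\phi\to\phi+2\pi$ in (\ref{gauge}), $D$ acquires the term $aC\cdot\dot\kappa$ and $\varepsilon_1$ acquires the opposite term, where $\dot\kappa=-F'$. The shift of $\kappa$ changes neither of them. Consequently $\tilde D$ preserves the rules (\ref{gauge}), and both $w$ and the remainder obey them. It is enough to estimate these functions on one period of the torus, where (\ref{rem}) holds in every Sobolev norm in $r$. For the same reason,
\be
\varepsilon+\frac{\phi}{2\pi}\,aC\cdot\dot\kappa=\sum_{n\in\Z^d,\,l\in\Z}\hat\varepsilon_{n,l}\,e^{i(an\cdot\kappa+l\phi)}
\label{fourier}
\ee
is a periodic function on the torus. Its derivatives are bounded uniformly in $L$, so its Fourier coefficients decay faster than any power, uniformly in $L$.

Our approximate solution is
\be
\begin{aligned}
\Phi'(x,t)&=e^{-i\Theta(t)}e^{iKx_0+iq\cdot r}\,w\big(y(t);r\big),\\
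\Theta(t)&=\int_0^t\Big[\frac{K^2}{2N}+\vartheta(t')+\varepsilon\big(y(t')\big)\Big]dt'.
\end{aligned}
\label{ansatz}
\ee
Let us evaluate it at $t=M\chi$. The first term of $\Theta$ gives $2\pi ML^NK^2$ and can be dropped, which means that the center of mass undergoes a revival. The integrals of $\vartheta$ and of the term linear in $\phi$ in (\ref{fourier}) do not depend on $K$ or $q$. Along the path $y(t)$, the Fourier mode $(n,l)$ integrates to zero unless
\be
l=n_1L+n_2L^2+\dots+n_dL^d .
\label{korobov}
\ee
Suppose that all the integers $l,n_1,\dots,n_d$ in (\ref{korobov}) are smaller than $L$ in modulus. Then $l$ is divisible by $L$ and must vanish. Dividing by $L$ we find $n_1=0$, and so on. Every non-zero solution therefore has a component of size at least $L$; this is the principle of Korobov's lattice rules \cite{Korobov1959}. The sum of $|\hat\varepsilon_{n,l}|$ over such modes is $O(L^{-J-N})$. The constant mode contributes equally to all states. We conclude that, modulo $2\pi$, $\Theta(M\chi)$ is independent of $K$ and $q$ up to $O(ML^{-J})$. This step cancels the dispersion of the band and the non-uniformity of its Berry curvature at the same time.

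The final value of $w$ follows from (\ref{gauge}). Since $\chi F'\in s\Z^d$ and $F'\cdot r=F\cdot x$, we have
\be
w\big(y(M\chi)\big)=e^{iM\chi F\cdot x}\,e^{-iMaC\cdot\kappa}\,w(\kappa,0).
\ee
On the other hand, direct substitution gives
\be
\Phi_{K,q}(x-\Delta x)=e^{ia\sum_jC_j\alpha_j}\,e^{-iaC\cdot\kappa}\,\Phi_{K,q}(x).
\ee
The factor $e^{-iMaC\cdot\kappa}$ is thus the translation by $M\Delta x$, up to a global phase. Moreover, $\xi(M\chi)\in2\pi\Z^N$, and $G(M\chi)$ equals $e^{i\lambda v\cdot x}$ up to a global phase. At this moment all the frames coincide on the ring.

It remains to apply (\ref{secular}) to the solution (\ref{ansatz}). By (\ref{rem}), $\|f\|_1=O(L^{-J-N-1})$, so $\int_0^{M\chi}\|f\|dt=O(ML^{-J})$. By (\ref{gauge}), the Fourier coefficients of $w(y(t))$ decay rapidly around a momentum of size $O(1+|F|t)$. Hence (\ref{hyp}) holds with $B=ML^{N-1}$, and the last term of (\ref{secular}) becomes the last term of (\ref{main}). Replacing $w$ by $u$ at the initial and final times costs $O(1/L)$. This completes the proof of (\ref{main}). The term $1/L$ arises only in this last replacement, and it is absent for the dressed states $w$.

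The final state in (\ref{main}) depends on the dynamics only through $C$, the chirp and a global phase. The potential $Y$ and the details of the waveform enter only the constant $c$. A weak polynomial distortion of the waveform is harmless too. It produces intermodulation tones that are again of the form (\ref{drive}), and it suffices to choose $v$ and $\alpha$ for the enlarged set $\Lambda$.

For $N=2$ and $\Lambda=\{0,\pm se_{01},\pm2se_{01}\}$, condition (\ref{nr1}) is empty. Case (B) then covers the chirped version of the cycle of Ref.~\cite{Kopaei2024} whenever its band is isolated, with our $s$ equal to twice the $s$ used there. That work considers atoms in different hyperfine states, with $\alpha=0$ and $Y=0$, and its pumped subspace is the symmetric one. The antisymmetric component vanishes at $x_0=x_1$ and moves freely for any $g(t)$. It carries half of the probability if each atom has a definite direction of motion. Case (D) shows that a generic vector potential removes this loss, and the entire state is then transported.

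As an illustration, take three bosons with $s=4$ and $v=(1,4,11)$. The relative velocities are $3$, $10$ and $7$ in units of $\lambda$, and the two tones in (\ref{star}) start at the frequencies $12\lambda$ and $40\lambda$. None of the ratios $12/10$, $12/7$, $40/3$, $40/7$ is an integer, so (\ref{nr1}) holds. For large $V_0$, the three distances change by $C_1\pi/2$, $C_2\pi/2$ and $(C_2-C_1)\pi/2$ per cycle. The integers $C_1$ and $C_2$ are selected solely by the phases of the two tones.

The result is asymptotic, and we have not evaluated the constant $c$, which depends on $N$, $K_0$, the gap and the other fixed parameters. The cycle time in (\ref{protocol}) is sufficient but not optimized, and it grows as $L^N$. In an experiment, $\lambda$ is limited by the validity of the one-dimensional contact interaction. As in Ref.~\cite{Kopaei2024}, the atoms keep circulating, and their distances are read out stroboscopically.

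\section{Summary\label{conclusions}}

We have analyzed $N$ atoms on a ring whose common scattering length is modulated by several chirped tones. For suitable velocities, every pair of atoms acquires its own periodic potential, and a pump cycle is characterized by $N-1$ Chern numbers. These can take any integer values, and $N-1$ tones are enough to realize them. The chirp makes the quasi-momentum sample the whole Brillouin zone. As a result, a cycle translates the $N$-body wavefunction rigidly and changes all the interatomic distances by quantized amounts. The statement holds for identical bosons and, with state-dependent vector potentials, for distinguishable atoms. It concerns the exact Schr\"odinger evolution, including static imperfections of the ring, and the error can be made arbitrarily small for any given number of cycles.

\appendix

\section{Stability of the exact evolution\label{appA}}

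The contact potential is unbounded and $g(t)$ changes rapidly. We therefore need a stability estimate that depends on $\sup|g|$ but not on $\dot g$. We obtain it by Kato's smoothing method \cite{Kato1966}.

Let $\gamma_{ij}\psi$ be the restriction of $\psi$ to $x_i=x_j$. In the momentum representation, $\gamma_{ij}$ sums the coefficients $\psi_n$ over $n_i$ and $n_j$ at fixed $n_i+n_j$. Collecting all $N_p=N(N-1)/2$ pairs in a column $\gamma$, we have
\be
H=H_0+g\,\gamma^\dagger\gamma+Y,\qquad\|\gamma\psi\|\le\sqrt{N_p}\,\|\psi\|_1 .
\ee
The quadratic form of $H(t)$ is closed and semibounded on the fixed Sobolev space $\mathsf H^1$, and it is smooth in time. By the theorem of Ref.~\cite{Kisynski1964}, there is a unitary propagator which preserves $\mathsf H^1$. Its solutions are continuous in $\mathsf H^1$ and continuously differentiable in $\mathsf H^{-1}$.

Fix $n_i+n_j$ and the momenta of the other atoms. Then $H_0=p^2+{\rm const}$, where $p=(n_i+\alpha_i-n_j-\alpha_j)/2$ runs over a shifted copy of $\Z$. For all real $z$ and $\eta>0$,
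\be
\sum_p\frac1{|p^2-z-i\eta|}\le\frac2\eta+\frac{c}{\sqrt\eta}\equiv\mu(\eta).
\label{mu}
\ee
To see this, note that the summand is unimodal on each half-line and is at most $1/\eta$. The sum therefore exceeds the integral over $p$ by at most $2/\eta$. The set $|p^2-z|\le\tau$ has length at most $2\sqrt{2\tau}$, so the integral is at most $\int_0^\infty2\sqrt{2\tau}\,\tau(\tau^2+\eta^2)^{-3/2}d\tau=c/\sqrt\eta$. It follows that $\|\gamma|H_0-z-i\eta|^{-1/2}\|^2\le N_p\mu$, and hence
\be
\|\gamma(H_0-z-i\eta)^{-1}\gamma^\dagger\|\le N_p\,\mu(\eta).
\label{res}
\ee

On the time interval $I=[0,1/\eta]$ we introduce
\be
\begin{aligned}
(\mathcal A\psi)(t)&=\gamma e^{-iH_0t}\psi,\\
(\mathcal Rf)(t)&=\int_0^t\gamma e^{-iH_0(t-t')}\gamma^\dagger f(t')\,dt'.
\end{aligned}
\ee
They are defined first with a momentum cutoff, which can be removed because the bounds below do not depend on it. The operator $e^{-\eta t}\mathcal Re^{\eta t}$ is a convolution whose Fourier multiplier is $-i$ times the operator in (\ref{res}). Plancherel's theorem gives $\|\mathcal R\|\le eN_p\mu$ on $L^2(I)$. Since $\mathcal A\mathcal A^\dagger=\mathcal R+\mathcal R^\dagger$, we also have $\|\mathcal A\|^2\le2eN_p\mu$.

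We fix $\eta\ge1$ so large that $eN_p\mu(\eta)\sum_m\sup_\phi|g_m|\le1/2$. For an exact solution $\zeta(t)\in\mathsf H^1$ of unit norm, Duhamel's formula reads
\be
\gamma\zeta=\mathcal A\zeta(0)-i\mathcal R(g\gamma\zeta)-i\int_0^t\gamma e^{-iH_0(t-t')}Y\zeta(t')\,dt'.
\ee
In $L^2(I)$, the second term is at most $\|\gamma\zeta\|/2$ and the third is at most $\|\mathcal A\|\|Y\|/\eta$. Thus $\|\gamma\zeta\|_{L^2(I)}\le c$. The same holds on each later interval of length $1/\eta$, because the norm of $\zeta$ is conserved. The Cauchy-Schwarz inequality then yields $\int_0^t\|\gamma\zeta\|dt'\le c(1+t)$.

Now let $\tilde\psi(t)$ be continuously differentiable in $\mathsf H^1$ and satisfy $(i\partial_t-H)\tilde\psi=f_1+\gamma^\dagger f_2$. Then $i\partial_t\braket{\zeta|\tilde\psi}=\braket{\zeta|f_1}+\braket{\gamma\zeta|f_2}$. Integrating and taking the supremum over $\zeta$, we obtain
\be
\|\tilde\psi(t)-U(t)\tilde\psi(0)\|\le\int_0^t\|f_1\|dt'+c(1+t)\sup\|f_2\| .
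\label{stab}
\ee

\section{Error of the secular approximation\label{appB}}

Here we prove (\ref{secular}). We may assume that $\lambda$ exceeds any fixed constant, since otherwise the bound follows by increasing $c$. In case (B), $H$ commutes with $\S$. We can therefore compute with unsymmetrized functions and apply $\S$, whose norm is at most $\sqrt{N!}$, at the end.

Let $\Pi$ project on the momenta with $\max_j|k_j|\le\beta\lambda$, where $\beta>0$ is a small constant chosen below. The potential $W$ changes momenta by a bounded amount, so (\ref{hyp}) implies
\be
\|\Phi-\Pi\Phi\|+\|[\Pi,W]\Phi\|\le cB/\lambda .
\ee
Let $Y'$ be $Y$ with the harmonics above $\beta\lambda$ removed. By smoothness, $\|Y-Y'\|\le c/\lambda$. We then have
\begin{multline}
(i\partial_t-H)\,\S G\Pi\Phi=\S G\Pi f+O(B/\lambda)\\
+\S\big(GW-g\gamma^\dagger\gamma G-Y'G\big)\Pi\Phi ,
\label{residual}
\end{multline}
where $W$ stands for $W(x-\xi,\phi)$.

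Put $n=\lambda v+k$, $E^0_n=|n+\alpha|^2/2$ and $\Phi^I_k=e^{i|k+\alpha|^2t/2}\Phi_k$. Then $G\Pi\Phi=\sum_k\Phi_k^Ie^{-iE^0_nt}\ket n$, with the sum restricted by $\Pi$. The equation for $\Phi$ and (\ref{hyp}) give $\sum_k(|\Phi^I_k|+|\dot\Phi^I_k|)\le c$. The function $g\gamma^\dagger\gamma G\Pi\Phi$ is the sum of the terms
\be
g_m(\phi)\,e^{-im\cdot\xi}\,\Phi^I_k\;e^{-i(E^0_n+\lambda m\cdot v)t}\ket{n+\ell e_{ij}}
\label{term}
\ee
over $k$, $m\in\Lambda$, $i<j$ and $\ell\in\Z$. The detuning of such a term, i.e., the free energy of the ket minus the frequency $E^0_n+\lambda m\cdot v$, equals
\be
\Delta=\ell^2+2p\ell-\lambda m\cdot v=(\ell-\ell_+)(\ell-\ell_-),
\ee
where $2p=n_i+\alpha_i-n_j-\alpha_j=\lambda v_{ij}[1+O(\beta+1/\lambda)]$. The roots are
\be
\ell_+=\frac{m\cdot v}{v_{ij}}+O(\beta+1/\lambda),\qquad\ell_-=-2p-\ell_+ .
\ee
They are at least $\lambda/2$ apart, and $\ell_-\equiv-\ell_+-\alpha_i+\alpha_j$ modulo one.

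For $m=\ell_0e_{ij}$ we set aside the term with $\ell=\ell_0$. According to (\ref{G}), it equals $G$ applied to $g_me^{im\cdot(x-\xi)}\Phi_k\ket k$. In case (B) we also set aside the term with $\ell=-2p-\ell_0$. It has the same coefficient, and its ket differs only by the transposition of the atoms $i$ and $j$. After $\S$ is applied, the terms set aside add up to exactly $\S GW\Pi\Phi$, including the factor $\nu$ in (\ref{W}). They cancel in (\ref{residual}).

The conditions (\ref{nr1}) and (\ref{nr2}) involve finitely many numbers. We can therefore fix $\beta$ and $\sigma>0$ so that, for large $\lambda$, every remaining integer $\ell$ is at least $\sigma$ away from both roots. If its distance from the nearer root is $\rho$, then $|\Delta|\ge\rho\max(\rho,\lambda/4)$. Summation over the remaining $\ell$ gives
\be
\sum_\ell\frac1{|\Delta|}\le c\,\frac{\ln\lambda}{\lambda}.
\ee
The harmonic $\ell$ of $Y_j$ has the detuning $\ell(n_j+\alpha_j+\ell/2)$, and that of $Y_{ij}$ has the detuning $\ell(2p+\ell)$. For $0<|\ell|\le\beta\lambda$ and small $\beta$, both are at least $\lambda/2$ in modulus, because $v_j\ne0$ and $v_{ij}\ne0$. The Fourier coefficients of $Y$ are absolutely summable.

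The second line of (\ref{residual}) has thus been reduced to $-\S\sum_\iota Z_\iota(t)e^{-i\Omega_\iota t}\ket{n_\iota}$, where $\iota$ labels the non-resonant terms and $\Delta_\iota=E^0_{n_\iota}-\Omega_\iota$. The time derivative of $g_m(\phi)e^{-im\cdot\xi}$ is $O(B)$, so
\be
\sum_\iota\left|\frac{Z_\iota}{\Delta_\iota}\right|\le c\,\frac{\ln\lambda}\lambda,\qquad
\sum_\iota\left|\frac{\dot Z_\iota}{\Delta_\iota}\right|\le cB\,\frac{\ln\lambda}\lambda .
\label{sums}
\ee
We add to $\S G\Pi\Phi$ the correction
\be
\psi_1=-\S\sum_\iota\frac{Z_\iota}{\Delta_\iota}\,e^{-i\Omega_\iota t}\ket{n_\iota}.
\ee
It is continuously differentiable in $\mathsf H^1$, since only finitely many $k$ occur and $\Delta$ grows as $\ell^2$. The action of $i\partial_t-H_0$ on $\psi_1$ cancels the non-resonant terms and leaves only the terms with $\dot Z_\iota$. By (\ref{sums}), $\|\psi_1\|_1\le c\ln\lambda/\lambda$, which also bounds $\|Y\psi_1\|$ and $\|\gamma\psi_1\|$ up to a constant. Hence $\tilde\psi=\S G\Pi\Phi+\psi_1$ satisfies $(i\partial_t-H)\tilde\psi=f_1+\gamma^\dagger f_2$ with $f_2=-g\gamma\psi_1$ and
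\be
\|f_1\|\le c\|f\|+cB\,\frac{\ln\lambda}\lambda,\qquad\|f_2\|\le c\,\frac{\ln\lambda}\lambda .
\ee
Finally, $\|\tilde\psi-\S G\Phi\|\le cB\ln\lambda/\lambda$ at the initial and final times. Equation~(\ref{stab}) now gives (\ref{secular}).

\end{document}
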